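\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\title{The parity of extremal modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}

A classical question in the geometry of numbers asks how large the minimum of
a unimodular lattice can be. For even lattices a bound comes from the theory
of modular forms [MOS]. Quebbemann [Q1, Q2] extended it to even strongly
$N$-modular lattices, for the ten levels
\[ N \in \{1,2,3,5,6,7,11,14,15,23\}. \]
Each level has a critical dimension $D_N$, equal respectively to
\[ 24,\ 16,\ 12,\ 8,\ 8,\ 6,\ 4,\ 4,\ 4,\ 2, \]
and in dimension $mD_N$ the minimum is at most $2m+2$. Using shadows, Rains
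and Sloane [RS] obtained the same bound for odd lattices in the rational
class described in \S 2. A lattice which attains the bound is called extremal.
\vskip 5pt

Rains and Sloane conjectured that an extremal lattice whose dimension is a
multiple of $D_N$ must be even [RS, Remark (3) after Theorem 2]. Gaulter [G]
proved this for $N=1$. For the other nine levels we know of no result covering
all multiples of $D_N$. Some correction to the statement is needed at level
$14$, where a computer enumeration of one genus by Nebe and Schindelar [NS]
produced an odd lattice of dimension $8$ and minimum $6$.
\vskip 5pt

In this paper we settle the conjecture for {\em all ten levels and all $m$}.
It holds with exactly one exception, namely this lattice of level $14$.
The proof compares an odd extremal lattice with the extremal modular form. The
comparison yields two linear relations among the numbers of short vectors in
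the shadow, and we show that these relations are incompatible with the way in
which short shadow vectors repel each other. The estimates are uniform in $m$,
so no range of dimensions is left to a computer search. In the exceptional case
the two relations have one admissible solution, from which the lattice can be
reconstructed by hand. The final result is Theorem \ref{T:main}.

\vskip 10pt

\section{\bf Basic Notions}

All lattices are positive definite. The norm of a vector $x$ is
$|x|^2=x\cdot x$, and $\min L$ is the least norm of a nonzero vector of $L$.
For a lattice or a coset $Y$ we write
\[ \Theta_Y=\sum_{x\in Y}q^{|x|^2}, \qquad\text{and we put } Q=q^2. \]
Let $\sigma(i)$ and $\sigma_0(i)$ be the sum and the number of the divisors of
$i$, with $\sigma(i)=0$ if $i\notin\Z$. Throughout, $N$ is one of the ten levels
above, $m\geq 1$, and
\[ s=\frac{24}{\sigma(N)}, \qquad D_N=s\,\sigma_0(N), \qquad k=ms, \qquad
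C_N=\bigoplus_{d\mid N}\sqrt{d}\,\Z. \]
If $L$ is integral and $d\mid N$, let $L^{*d}$ be the lattice which agrees
with the dual $L^*$ at the primes dividing $d$, and with $L$ at the other primes.
\vskip 5pt

\noindent{\bf Definitions:}
\begin{itemize}
\item An integral lattice $L$ is {\em strongly $N$-modular} if $NL^*\subset L$
and $\sqrt{d}\,L^{*d}\cong L$ for all $d\mid N$.
\item $\mathcal{L}_m(N)$ is the set of strongly $N$-modular lattices which are
rationally equivalent to $C_N^k$. These are the lattices of dimension $mD_N$
to which [RS, Theorem 2] applies. They have minimum at most $2m+2$, and are
{\em extremal} if equality holds.
\item Let $L_0$ be the sublattice of vectors of even norm in $L$. The
(rescaled) {\em shadow} of $L$ is
\[ S=\begin{cases}
\sqrt{N}\,L^*, & \text{if $L$ is even;}\\
\sqrt{N}\,(L_0^*\setminus L^*), & \text{if $L$ is odd.}
\end{cases} \]
We write $B_j$ for the number of vectors of norm $j$ in $S$.
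\end{itemize}
\vskip 5pt

The following observation is standard in the theory of shadows (cf. [RS]).

\begin{Lem}\label{L:shadow}
Let $L\in\mathcal{L}_m(N)$ be odd and extremal, and let $v,v'\in S$. Then
$|v|^2\geq (m+1)/2$. If $v'\neq\pm v$, then $|v|^2+|v'|^2\geq 2m+2$.
In particular, $S$ has at most one pair $\pm v$ of norm at most $m$.
\end{Lem}

\begin{proof}
The shadow is a coset of order $2$ of the lattice $\sqrt{N}L^*\cong L$. Thus
$2v$ and $v\pm v'$ are nonzero vectors of a lattice of minimum $2m+2$.
\end{proof}

We now recall the shape of $\Theta_L$ and $\Theta_S$. Put
\[ \Delta=Q\prod_{d\mid N}\prod_{j\geq1}(1-Q^{dj})^s. \]
If $N$ is odd, put $\kappa=2^{D_N/2}$ and
\[ u=Q\prod_{d\mid N}\prod_{j\geq1}(1+Q^{dj})^s, \qquad
g=q\prod_{d\mid N}\prod_{j\ \mathrm{odd}}(1+q^{dj})^{-s}. \]
If $N$ is even, put $\kappa=2^{D_N/4}$ and
\[ u=q\prod_{d\mid N/2}\ \prod_{j\not\equiv2\ (\mathrm{mod}\ 4)}(1+q^{dj})^s,
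\qquad g(q)=-u(-q). \]
In all these products $j$ is positive. In both cases let
$\tilde g=-1/(\kappa u)$. The next result is due to Rains and Sloane
[RS, Theorem 9 and Corollary 3]; it is also restated in [N].

\begin{Thm}\label{T:RS}
For every $L\in\mathcal{L}_m(N)$, even or odd, there is a Laurent polynomial
$R$ such that
\[ \Theta_L=\Delta^mR(g) \quad\text{and}\quad \Theta_S=\Delta^mR(\tilde g). \]
\end{Thm}
\vskip 5pt

\noindent{\bf Remarks:}
(i) In [RS] and [N] the two series are written as $g_1^k\sum c_ig_2^i$ and
$s_1^k\sum c_is_2^i$, for certain eta quotients $g_1,g_2,s_1,s_2$. On expanding
the products one finds $g_2=g$, $s_2=\tilde g$, $g_1^s=\Delta g^{-2}$ and
$s_1^s=\Delta\tilde g^{-2}$. This gives the form used above.
\vskip 5pt

(ii) The theorem shows that the norms in $S$ are integers, and that they are
even when $N$ is odd.

\vskip 10pt

\section{\bf Two Linear Relations}

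We first need an even lattice with which to compare.

\begin{Lem}\label{L:K}
The set $\mathcal{L}_1(N)$ contains an even lattice $K$.
\end{Lem}

\begin{proof}
For $N=1,2,5$ take $E_8^3$, $D_4^4$ and $A_4\oplus\sqrt5A_4^*$, where $E_8$,
$D_4$ and $A_4$ are the root lattices. In the first two cases both $K$ and
$C_N^s$ are rationally sums of squares. In the third, tensor the rational
equivalence $A_4\oplus\langle5\rangle\sim\Z^5$ with $\langle1,5\rangle$ and use
Witt cancellation.

Every other $N$ has a prime factor $p\equiv3\pmod4$. Let $K_p$ be the even
$p$-modular lattice with Gram matrix
$\left(\begin{smallmatrix}2&1\\1&(p+1)/2\end{smallmatrix}\right)$, and take
$K=(K_p\otimes C_{N/p})^s$. It is strongly $N$-modular, and rationally
equivalent to $(\sqrt2\,C_N)^s$. If $s$ is even, we conclude from
$\langle2,2\rangle\sim\langle1,1\rangle$. Otherwise $N\in\{7,14,15,23\}$, and
$C_N$ is rationally the norm form of a quadratic field or a quaternion algebra.
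It represents $2$, since $2=(1+7)/4=(3+5)/4=(9+23)/16$. Hence
$\sqrt2\,C_N\sim C_N$.
\end{proof}

Let $\partial=Q\,d/dQ$ if $N$ is odd, and $\partial=q\,d/dq$ if $N$ is even.
Set
\[ H=\partial u, \qquad E=\frac{\partial u}{u}, \qquad
P=\Bigl(\frac{Q}{\Delta}\Bigr)^m=\sum_{\nu\geq0}p_\nu Q^\nu, \]
and define numbers $a_n$ and $b_n$ by
\[ PE=\sum_{n\geq0}a_nq^n, \qquad PH=\sum_{n\geq0}b_nq^n. \]
Note that $p_\nu>0$, $b_n\geq0$, $b_0=0$ and $b_{2m}>0$. The relations we need
are obtained by taking constant terms, as in [MOS] and [RS].

\begin{Prop}\label{P:rel}
If $L\in\mathcal{L}_m(N)$ is odd and extremal, then
\[ \sum_{j=1}^{2m}B_j\,a_{2m-j}=a_{2m} \quad\text{and}\quad
\sum_{j=1}^{2m}B_j\,b_{2m-j}=b_{2m}. \]
\end{Prop}

\begin{proof}
The shadow of $K$ is isometric to $K$. By Theorem \ref{T:RS}, there is a
Laurent polynomial $J$ with $\Theta_K/\Delta=J(g)=J(\tilde g)$. Since
$\Theta_K/\Delta=Q^{-1}+\cdots$ is a Laurent series in $Q$, we can choose a
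polynomial $\varphi$ of degree $m$ such that
\[ \Phi:=\Delta^m\varphi(\Theta_K/\Delta)=1+O(q^{2m+2}). \]
Let $R$ be attached to $L$ by Theorem \ref{T:RS}, and let
$T=R-\varphi\circ J$. Then
\[ T(g)=(\Theta_L-\Phi)/\Delta^m=O(q^2). \]
As $g=q+\cdots$, only exponents $\geq2$ occur in $T$. Hence
$(\Theta_S-\Phi)/\Delta^m=T(\tilde g)$ is a linear combination of the $u^{-i}$
with $i\geq2$. For such $i$, both $u^{-i}E$ and $u^{-i}H$ lie in the image of
$\partial$, and so have constant term $0$. Thus the coefficient of $q^{2m}$
vanishes in both $(\Theta_S-\Phi)PE$ and $(\Theta_S-\Phi)PH$. Finally $B_0=0$,
because $L$ is odd.
\end{proof}

The smallest cases can be read off at once.

\begin{Cor}\label{C:small}
There is no odd extremal lattice in $\mathcal{L}_m(N)$ if $m=1$, or if $m=2$
and $N\in\{15,23\}$.
\end{Cor}

\begin{proof}
Let $m=1$. If $N$ is odd, then $B_1=0$. If $N$ is even, then
$(a_0,a_1,a_2)=(1,s,0)$, and the first relation again gives $B_1=0$. In both
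cases the second relation says that $b_2=0$, which is false.

If $m=2$ and $N\in\{15,23\}$, then $(a_0,a_2,a_4)=(1,3,8)$ and
$(b_0,b_2,b_4)=(0,1,4)$. The relations $3B_2+B_4=8$ and $B_2=4$ force $B_4<0$.
\end{proof}

The case $(N,m)=(14,2)$ is treated in \S 7. All other cases satisfy the
following condition, which we assume in \S\S 4--6:
\begin{equation}\label{E:generic}
(m-1)s\geq2.
\end{equation}

\vskip 10pt

\section{\bf Ratios of Coefficients}

In this section we bound the ratios $p_{\nu-1}/p_\nu$ for $\nu\leq m$,
uniformly in $m$. We have
\[ P=\exp\Bigl(k\sum_{i\geq1}\frac{c_iQ^i}{i}\Bigr), \qquad
c_i=\sum_{d\mid N}d\,\sigma(i/d). \]
For a power series $W=\sum W_iQ^i$, put
\[ \langle W\rangle_\nu=\sum_{i=0}^{\nu}W_i\,\frac{p_{\nu-i}}{p_\nu}
\quad\text{and}\quad W^{[I]}(\xi)=\sum_{i=0}^{I}W_i\,\xi^i. \]
We call the $W^{[I]}(\xi)$ the partial sums of $W$ at $\xi$. Logarithmic
differentiation of $P$ gives
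\begin{equation}\label{E:Z}
\langle Z\rangle_\nu=\frac{\nu}{m}, \qquad\text{where } Z=s\sum_{i\geq1}c_iQ^i.
\end{equation}
\vskip 5pt

\noindent{\bf Definition:}
A number $\xi>0$ is {\em admissible at $\nu$} if $p_{j-1}\leq\xi p_j$ for
$1\leq j\leq\nu$. Equivalently, $(\xi-Q)P$ has nonnegative coefficients up to
degree $\nu$.
\vskip 5pt

If this holds, then the coefficients of $PW$ satisfy the same inequalities,
for any $W$ with nonnegative coefficients. For general $W$ we have:

\begin{Lem}\label{L:abel}
If $\xi$ is admissible at $\nu$, then $\langle W\rangle_\nu$ is a convex
combination of $W^{[0]}(\xi),\dots,W^{[\nu]}(\xi)$, in which the last term has
positive weight.
\end{Lem}

\begin{proof}
Put $z_i=\xi^{-i}p_{\nu-i}/p_\nu$ and $z_{\nu+1}=0$. Then
$1=z_0\geq\cdots\geq z_\nu>0$ and
$\langle W\rangle_\nu=\sum_{I=0}^{\nu}(z_I-z_{I+1})W^{[I]}(\xi)$.
\end{proof}

\begin{Prop}\label{P:ratio}
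Let $(\beta,\beta')=(4/3,\,9/5)$ if $N$ is odd, and $(\beta,\beta')=(3/2,\,2)$
if $N$ is even. Let $1\leq\nu\leq m$ and $0<r\leq k$. Then $1/r$ is admissible
at $\nu$ in each of the following cases:
\vskip 5pt

(i) $r\leq k/\nu+\beta$;
\vskip 5pt

(ii) $2\nu<m$ and $r\leq2s+\beta'$.
\end{Prop}

\begin{proof}
Let $\gamma=3$ if $N$ is odd, and $\gamma=4$ if $N$ is even. Then $c_1=1$ and
$c_i\geq\gamma$ for $i\geq2$. Hence $P$ is the product of
\[ \sum_j p'_jQ^j=\exp\Bigl(kQ+k\gamma\sum_{i\geq2}\frac{Q^i}{i}\Bigr) \]
and a series with nonnegative coefficients. So it suffices to show that
$r_j:=p'_j/p'_{j-1}\geq r$ for $1\leq j\leq\nu$.

We have $r_1=k\geq r$. For $j\geq2$, logarithmic differentiation gives
\[ j\,r_j=k+j-1+\frac{(\gamma-1)k}{r_{j-1}}. \]
Thus $jr_j\geq k$ for all $j\geq1$. Inserting this in the recurrence gives
$jr_j\leq k+\gamma(j-1)$. Inserting that in turn gives, for $j\geq2$,
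\[ j\,r_j\geq k+\delta(k,j), \qquad
\delta(k,j)=\frac{\gamma(j-1)(k+j-2)}{k+\gamma(j-2)}. \]
The function $\delta$ is nondecreasing in $k$. Since $k\geq j$ and
$\beta=2-2/\gamma$, case (i) follows from
\[ \delta(j,j)-\beta j=\frac{2(j-\gamma)^2}{\gamma((\gamma+1)j-2\gamma)}\geq0. \]
In case (ii) we have $k\geq s(2j+1)\geq2sj+1$. Moreover $\delta(2j+1,j)$ equals
$(9j-3)/5$ if $\gamma=3$, and equals $4(j-1)(3j-1)/(6j-7)\geq2j-1$ if
$\gamma=4$. Hence $jr_j\geq(2s+\beta')j$.
\end{proof}

From now on, put
\[ \xi_0=\frac{1}{2s+\beta'} \quad\text{and}\quad \xi_1=\frac{1}{s+\beta}<\frac12. \]
The proposition and (\ref{E:generic}) give:

\begin{Cor}\label{C:adm}
The number $\xi_1$ is admissible at $m$. The number $\xi_0$ is admissible at
every $\nu<m/2$, except possibly when $(s,m,\nu)=(1,3,1)$.
\end{Cor}

\vskip 10pt

\section{\bf Odd Level}

Let $N$ be odd. Then $u=\sum u_iQ^i$ and $E$ are series in $Q$. Since
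$\prod_j(1+Q^j)=\prod_{j\ \mathrm{odd}}(1-Q^j)^{-1}$, we have
\[ E=1+s\sum_{i\geq1}e_iQ^i \quad\text{with}\quad 0\leq e_i\leq c_i. \]
Here $u_1=e_1=e_2=1$, $u_2=s$ and $c_2=3$. We shall also use
\begin{equation}\label{E:c}
c_i\leq i^2/2 \quad\text{for } i\geq7.
\end{equation}
This is checked directly for $i\leq15$ and $i=30$. For the other $i$ it follows
from $c_i\leq\sigma_0(\gcd(i,N))\,\sigma(i)$ and $\sigma(i)\leq i(1+\log i)$.
\vskip 5pt

Put $\lambda_\nu=b_{2\nu}/a_{2\nu}$. As $PH=u\cdot PE$, we have
\begin{equation}\label{E:upper}
\lambda_\nu\leq u^{[\nu]}(\xi) \quad\text{if $\xi$ is admissible at $\nu$.}
\end{equation}
To bound $\lambda_m$ from below, define $\ell$ by the following table. The last
row is obtained by evaluating the product which defines $u$ at $Q=\xi_0$.
\vskip 5pt

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$N$ & 1 & 3 & 5 & 7 & 11 & 15, 23 \\
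\hline
$s$ & 24 & 6 & 4 & 3 & 2 & 1 \\
\hline
$\ell$ & 0.8 & 0.8 & 0.7 & 0.7 & 0.625 & 0.38 \\
\hline
$(1-2\xi_1^2)\,\ell>$ & 0.797 & 0.770 & 0.650 & 0.625 & 0.512 & 0.240 \\
\hline
$s\,u(\xi_0)<$ & 0.785 & 0.687 & 0.631 & 0.585 & 0.510 & 0.372 \\
\hline
\end{tabular}
\end{center}
\vskip 5pt

\begin{Lem}\label{L:lower}
We have $\lambda_m\geq\ell/s$.
\end{Lem}

\begin{proof}
Put $y_i=p_{m-i}/p_m$, with $y_i=0$ for $i>m$. By (\ref{E:Z}) we have
$s\sum c_iy_i=1$. So the claim is that
\begin{equation}\label{E:claim}
\sum_{i\geq1}\bigl(iu_i-\ell(c_i+e_i)\bigr)y_i\geq0.
\end{equation}

Suppose that $s\geq2$. The first term is $-(2\ell-1)y_1$. From $y_1\leq\xi_1$
we get
\[ \tfrac43\,y_1\leq1-sy_1=s\sum_{i\geq2}c_iy_i. \]
It therefore suffices to show that
\[ iu_i\geq\ell(c_i+e_i)+\tfrac34(2\ell-1)s\,c_i \quad\text{for } i\geq2. \]
For $i=2$ this reads $2s\geq4\ell+\frac94(2\ell-1)s$, which holds in each of
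the five cases. In each case we also have
$2\ell+\frac34(2\ell-1)s\leq\frac56s$. So for $i\geq3$ it is enough that
$iu_i\geq\frac56sc_i$. Now $u/Q$ dominates $(1-Q)^{-s}$ coefficientwise, whence
\[ u_i\geq\binom{s+i-2}{i-1}\geq\frac{si}{2}. \]
Thus we are done whenever $c_i\leq\frac35i^2$. This holds for $i\geq7$ by
(\ref{E:c}), and for $i=4,5,6$ because $c_4=7$, $c_5\leq11$ and $c_6\leq21$.
It holds for $i=3$ unless $N=3$, in which case $3u_3=63>35=\frac56sc_3$.
\vskip 5pt

Suppose that $s=1$. For $i=1,\dots,6$ the coefficients are:
\[ \begin{array}{c|c|c}
N & iu_i & c_i+e_i \\ \hline
15 & 1,\,2,\,3,\,12,\,15,\,30 & 2,\,4,\,14,\,8,\,22,\,28 \\
23 & 1,\,2,\,3,\,8,\,10,\,18 & 2,\,4,\,8,\,8,\,12,\,16
\end{array} \]
Counting partitions of $i-1$ into at most two distinct parts gives
$u_i\geq(i-1)/2$. Together with (\ref{E:c}) and the values above, this shows
that the terms of (\ref{E:claim}) with $i\geq4$ are nonnegative. The first three
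terms add up to at least $0.24y_1+0.48y_2-2.32y_3$. This is nonnegative,
since $y_1\geq\frac73y_2\geq\frac{49}{9}y_3$.
\end{proof}

\begin{Prop}\label{P:odd}
If $N$ is odd and (\ref{E:generic}) holds, then every extremal lattice in
$\mathcal{L}_m(N)$ is even.
\end{Prop}

\begin{proof}
Suppose that $L$ is odd and extremal, and let $2h$ be the least norm in $S$.
By (\ref{E:upper}) and Corollary \ref{C:adm}, we have $\lambda_\nu\leq u(\xi_0)$
for all $\nu<m/2$. This includes the case $(s,m,\nu)=(1,3,1)$, where
$\lambda_1=1/4<\xi_0$.

If $2h>m$, then Proposition \ref{P:rel} expresses $\lambda_m$ as a weighted
mean of numbers $\lambda_\nu$ with $\nu<m/2$. So
$\lambda_m\leq u(\xi_0)<\ell/s$, against Lemma \ref{L:lower}.

If $2h\leq m$, then Lemma \ref{L:shadow} shows that $B_{2h}=2$, and that all
other vectors of $S$ have norm at least $2m-2(h-1)$. Proposition \ref{P:rel}
gives
\[ (1-2\xi_1^h)\,b_{2m}\leq b_{2m}-2b_{2m-2h}
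\leq a_{2m}\max_{\nu<h}\lambda_\nu, \]
and therefore
\begin{equation}\label{E:final}
(1-2\xi_1^h)\,\ell\leq s\max_{\nu<h}\lambda_\nu.
\end{equation}
This is false for $h=1$, because $\lambda_0=0$. For $h\geq2$ and $s\geq2$, it
contradicts the last two rows of the table.

Finally let $s=1$, so that $\xi_0=5/19$ and $\xi_1=3/7$. For $h=2,3$ we use
$m\geq2h$ and the exact values
\[ \lambda_1=\frac{1}{m+1}, \qquad \lambda_2=\frac{2m+4}{m^2+5m+2}. \]
For $h\geq4$ we use (\ref{E:upper}). The two sides of (\ref{E:final}) then
compare as follows:
\[ \begin{array}{c|cccc}
h & 2,\,3 & 4 & 5 & \geq6 \\ \hline
\text{left side}> & 0.240 & 0.354 & 0.368 & 0.375 \\
\text{right side}< & 0.236 & 0.351 & 0.366 & 0.372
\end{array} \]
So (\ref{E:final}) fails in every case.
\end{proof}

\vskip 10pt

\section{\bf Even Level}

Let $N\in\{2,6,14\}$. The shadow may now have vectors of odd norm, so we split
our series according to parity:
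\[ H=H_+(Q)+qH_-(Q), \qquad E=E_+(Q)+qE_-(Q). \]
From the product for $u$ we get
\begin{equation}\label{E:E}
E=1+s\sum_{d\mid N/2}\ \sum_{j\not\equiv2\ (\mathrm{mod}\ 4)}
\frac{dj\,q^{dj}}{1+q^{dj}}
=1+s\sum_{d\mid N/2}\ \sum_{n\geq1}d\,\varepsilon_n\,q^{dn}.
\end{equation}
Here, if $n=2^tn'$ with $n'$ odd, then $\varepsilon_n$ equals $\sigma(n')$,
$-\sigma(n')$ or $3\sigma(n')$ according as $t=0$, $t=1$ or $t\geq2$. Comparing
coefficients, we find
\[ G:=E_+-1+Z=8s\sum_{d\mid N/2}\ \sum_{j\geq1}\frac{dj\,Q^{2dj}}{1-Q^{4dj}}
=8s\,Q^2+16s\,Q^4+\cdots. \]
In particular $H_+$, $H_-$, $E_-$ and $G$ have nonnegative coefficients, and
(\ref{E:Z}) gives
\begin{equation}\label{E:a}
a_{2\nu}=p_\nu\Bigl(1-\frac{\nu}{m}+\langle G\rangle_\nu\Bigr)\geq0
\quad\text{for } \nu\leq m.
\end{equation}
\vskip 5pt

The following table lists the first coefficients of these series, starting
with the constant term. It also defines two constants $\lambda$ and $\xi_2$.
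\vskip 5pt

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$N$ & 2 & 6 & 14 \\
\hline
$s$ & 8 & 2 & 1 \\
\hline
$H_+$ & $0,16,256$ & $0,4,16,60$ & $0,2,4,12,24,40$ \\
$H_-$ & $1,84$ & $1,3$ & $1,0,10$ \\
$E_-$ & $8,32$ & $2,14$ & $1,4,6,15$ \\
\hline
$\lambda$ & $4$ & $9/5$ & $10/9$ \\
$\xi_0,\ \xi_1,\ \xi_2$ & $\frac1{18},\ \frac2{19},\ \frac19$ &
$\frac16,\ \frac27,\ \frac14$ & $\frac14,\ \frac25,\ \frac9{25}$ \\
\hline
$H_+(\xi_0)<$ & $2.3$ & $1.64$ & $1.11$ \\
$G(\xi_1)<$ & $0.73$ & $1.6$ & $1.85$ \\
$H_-(\xi_2)<$ & $35$ & $9$ & $4.25$ \\
\hline
\end{tabular}
\end{center}
\vskip 5pt

\noindent The values $H_\pm(\xi)$ are found by evaluating $H=uE$ at
$q=\pm\sqrt{\xi}$, using the product for $u$ and the first series in
(\ref{E:E}). For example, when $N=14$ one has $H(1/2)=2.100\ldots$ and
$H(-1/2)=0.101\ldots$, so that $H_+(1/4)=1.100\ldots$.

\begin{Lem}\label{L:w}
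Put $w_n=b_n-\lambda a_n$ for $n\geq0$. Then:
\vskip 5pt

(i) $w_n\leq0$ if $n$ is odd and $n\leq(3m-1)/2$;
\vskip 5pt

(ii) $w_n\leq0$ if $n$ is even and $n<m$;
\vskip 5pt

(iii) $w_{2m}>2b_{2m-4}$.
\end{Lem}

\begin{proof}
Each part is an application of Lemma \ref{L:abel}.
\vskip 5pt

(i) Write $n=2\nu+1$. Then $w_n=p_\nu\langle H_--\lambda E_-\rangle_\nu$ and
$\nu\leq3(m-1)/4$. If $\nu\geq1$, then $m\geq3$, so that $1/\xi_2\leq k$. Also
$1/\xi_2\leq4s/3+3/2$. Thus $\xi_2$ is admissible at $\nu$ by Proposition
\ref{P:ratio}(i), and it suffices to show that
\[ H_-^{[I]}(\xi_2)\leq\lambda E_-^{[I]}(\xi_2) \quad\text{for all } I. \]
For $I=0$ this says $1\leq\lambda s$. For $I\geq1$, the right side is at least
$46$ if $N=2$ and at least $9.9$ if $N=6$, and so exceeds $H_-(\xi_2)$. Let
$N=14$. For $I=1,2$ the left side is less than $2.3$ and the right side exceeds
$2.7$. For $I\geq3$ the right side exceeds $4.35>H_-(\xi_2)$.
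\vskip 5pt

(ii) Write $n=2\nu$. If $(s,m,\nu)=(1,3,1)$, then $a_2=b_2=2$ and $w_2<0$.
Otherwise $\xi_0$ is admissible at $\nu$. By (\ref{E:a}), it suffices to show
that the partial sums of $H_+-\lambda G$ at $\xi_0$ are at most $\lambda/2$.
For $I\leq1$ they are at most $2s\xi_0$, and for $I\geq2$ they are at most
$H_+(\xi_0)-8s\lambda\xi_0^2$. By the table, both numbers are less than
$\lambda/2$.
\vskip 5pt

(iii) By (\ref{E:a}), we have $w_{2m}-2b_{2m-4}=p_m\langle W\rangle_m$, where
\[ W=(1-2Q^2)H_+-\lambda G=\begin{cases}
16Q+O(Q^2), & \text{if $N=2$;}\\
4Q-\frac{64}{5}Q^2+O(Q^3), & \text{if $N=6$;}\\
2Q-\frac{44}{9}Q^2+8Q^3-\frac{16}{9}Q^4+O(Q^5), & \text{if $N=14$.}
\end{cases} \]
It suffices to show that $W^{[I]}(\xi_1)>0$ for all $I\geq1$. Let $I_0=2,3,5$
in the three cases. For $I<I_0$ this is read off from the displayed terms. For
$I\geq I_0$ we have
\[ W^{[I]}(\xi_1)\geq(1-2\xi_1^2)H_+^{[I_0]}(\xi_1)-\lambda G(\xi_1), \]
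and the right side exceeds $4.4-2.92$, $3.2-2.88$ and $2.19-2.06$ respectively.
\end{proof}

\begin{Prop}\label{P:even}
If $N$ is even and (\ref{E:generic}) holds, then every extremal lattice in
$\mathcal{L}_m(N)$ is even.
\end{Prop}

\begin{proof}
Suppose that $L$ is odd and extremal. As $m\geq2$, Lemma \ref{L:shadow} gives
$B_1=0$. If $B_2\neq0$, it gives $B_2=2$ and shows that all other vectors of
$S$ have norm at least $2m$. Then
$b_{2m}=2b_{2m-2}\leq2\xi_1b_{2m}<b_{2m}$, which is absurd. So $B_2=0$ as well.

Proposition \ref{P:rel} gives $w_{2m}=\sum_jB_jw_{2m-j}$, where only
$j\geq(m+1)/2$ can occur. By parts (i) and (ii) of Lemma \ref{L:w}, a term of
this sum can be positive only if $j$ is even and $4\leq j\leq m$. There is at
most one such term, and it has $B_j=2$. By (\ref{E:a}), it is at most
$2b_{2m-j}\leq2b_{2m-4}$. Hence $w_{2m}\leq2b_{2m-4}$, against part (iii).
\end{proof}

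\vskip 10pt

\section{\bf A Lattice of Level 14}

It remains to consider $(N,m)=(14,2)$. In this section $D_4$ is the root
lattice, with dual $D_4^*=\Z^4\cup(\Z+\frac12)^4$, and
$\epsilon_1,\dots,\epsilon_4$ is the standard basis of $\Z^4$. Congruences modulo
$3$ are taken in $\Z[\frac12]^4$. Define
\[ X'=\{(x,y)\in\Z^4\times D_4^*:\ x\equiv y\ (\mathrm{mod}\ 3)\}, \qquad
|(x,y)|^2=\frac{|x|^2+14|y|^2}{3}, \]
and let
\[ X=\{(x,y)\in X':\ x_1+x_2+x_3+x_4\equiv2y_1\ (\mathrm{mod}\ 2)\}. \]
Both lattices are integral, with $\det X'=14^4/4$ and $\det X=14^4$. By
Proposition \ref{P:unique} below, $X$ is the lattice found by computer in [NS].
The proofs given here do not depend on that computation.

\begin{Prop}\label{P:exist}
The lattice $X$ is odd, has minimum $6$, and lies in $\mathcal{L}_2(14)$.
\end{Prop}

\begin{proof}
Let $(x,y)\in X$ be nonzero. If $y=0$, then $x\in3D_4$ and the norm is at least
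$6$. If $y=\pm\epsilon_i$, the least possible value of $|x|^2$ is $4$, which
gives norm $6$. If $y=(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$, it is $7$,
which gives norm $7$. For all other $y$ the norm is at least $28/3$. So $X$ is
odd of minimum $6$. Both $X$ and $C_{14}^2$ are rationally sums of eight
squares.

Computing duals one prime at a time, we find that $X^*$ and $X^{*2}$ consist
respectively of the vectors $(x,y/14)$ and $(x,y/2)$, where $(x,y)$ runs over
\[ Y=\Bigl\{(x,y)\in D_4^*\times\Z^4:\ x+y\equiv0\ (\mathrm{mod}\ 3),\
\sum_i y_i\equiv2x_1\ (\mathrm{mod}\ 2)\Bigr\}. \]
Thus $\sqrt{14}X^*$ is $Y$ with the norm $(14|x|^2+|y|^2)/3$, and
$(x,y)\mapsto(y,-x)$ is an isometry onto $X$. Likewise $\sqrt2X^{*2}$ is $Y$
with the norm $(2|x|^2+7|y|^2)/3$, and
\[ (x,y)\longmapsto\Bigl(\frac{7y-2x}{3},\ \frac{x+y}{3}\Bigr) \]
maps it isometrically into $X$. The map is onto, since both lattices have
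determinant $14^4$. Finally,
$\sqrt7X^{*7}=\sqrt{14}\,(\sqrt2X^{*2})^*\cong\sqrt{14}X^*\cong X$.
\end{proof}

\begin{Prop}\label{P:unique}
Every odd extremal lattice $L\in\mathcal{L}_2(14)$ is isometric to $X$.
\end{Prop}

\begin{proof}
We first determine $\Theta_S$. Here $P=1+2q^2+7q^4+\cdots$ and
$u=q+q^2+q^4+2q^5+\cdots$, so that
\[ (a_0,\dots,a_4)=(1,1,1,6,8), \qquad (b_0,\dots,b_4)=(0,1,2,2,8). \]
Since $B_1=0$, Proposition \ref{P:rel} reads $B_2+B_3+B_4=8$ and $2B_2+B_3=8$.
If $B_2\neq0$, then Lemma \ref{L:shadow} gives $B_2=2$ and $B_3=0$, which is
impossible. So $B_2=B_4=0$ and $B_3=8$. Hence the term of highest degree in the
Laurent polynomial $R(g)$ of Theorem \ref{T:RS} is $-16g$. The other terms are
fixed by $R(g)=\Delta^{-2}+O(q^2)$, and one finds
\[ R(g)=(g^{-2}-2g^{-1})^2-8g^{-1}+8-16g. \]
Substituting $\tilde g=-1/(2u)$, we obtain
\[ \Theta_S=\Delta^2\bigl(16u^2(u+1)^2+16u+8+8u^{-1}\bigr)
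=8q^3+8q^5+16q^6+O(q^8). \]
In particular $B_7=0$.
\vskip 5pt

Let $\Lambda=\sqrt{14}L^*\cong L$ and $\Lambda'=\Lambda\cup S=\sqrt{14}L_0^*$.
The norms in $S$ are integers and $14L^*\subset L_0$, so $\Lambda'$ is integral.
Its determinant is $14^4/4$. Its vectors of norm $3$ form four pairs $\pm v_i$,
and these are orthogonal because $|v_i\pm v_j|^2\geq6$. Let $M=\bigoplus\Z v_i$,
and let $\pi$ be the orthogonal projection onto $M^\perp$.

Each nonzero class of $\Lambda'/M$ contains a vector $v$ with all
$v\cdot v_i\in\{0,\pm1\}$. If $t$ of these products are nonzero, then
$|\pi v|^2=|v|^2-t/3$, and $|v|^2\geq5$. If $|v|^2=5$, then $v\in S$ and
$t\leq1$, for otherwise some $v\pm v_i\pm v_j\in S$ would have norm $7$. In all
cases $|\pi v|^2\geq14/3$. Thus $M$ is primitive in $\Lambda'$, and
$\pi\Lambda'$ has determinant $(14/3)^4/4$ and minimum at least $14/3$. By the
theorem of Korkine and Zolotareff, a lattice of rank $4$ satisfies
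$(\min)^4\leq4\det$, with equality only if it is similar to $D_4$ (see [CS]).
Hence $\pi\Lambda'\cong\sqrt{14/3}\,D_4^*$.
\vskip 5pt

We may now write the vectors $v\in\Lambda'$ as pairs
$(x,y)\in\Z^4\times D_4^*$, where $x_i=v\cdot v_i$ and
$|v|^2=(|x|^2+14|y|^2)/3$. The class of $x$ modulo $3$ is a linear function of
$y$. Since $\Lambda'$ is integral, this function is an isometry
$D_4^*/3D_4^*\to\mathbb{F}_3^4$. Reduction modulo $3$ embeds
$\mathrm{Aut}(D_4^*)$ in $O_4^+(\mathbb{F}_3)$, and both groups have order
$1152$. So we may choose the coordinates in such a way that $\Lambda'=X'$.

Finally, $\Lambda$ is the kernel of a character of $X'$ of order $2$. This
character is nontrivial on the vectors $(3\epsilon_i,0)$ and
$(\epsilon_i,\epsilon_i)$, which have norms $3$ and $5$ and generate a
sublattice of index $2$. There are thus two possibilities,
$(-1)^{\sum x_i}$ and $(-1)^{\sum x_i+2y_1}$. The kernel of the first is even,
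so $\Lambda=X$.
\end{proof}

\vskip 10pt

\section{\bf Minima of Odd Modular Lattices}

Condition (\ref{E:generic}) fails only if $m=1$, or if $m=2$ and
$N\in\{14,15,23\}$. Hence Corollary \ref{C:small} and Propositions \ref{P:odd},
\ref{P:even}, \ref{P:exist} and \ref{P:unique} cover all cases, and we obtain:

\begin{Thm}\label{T:main}
Let $N\in\{1,2,3,5,6,7,11,14,15,23\}$ and $m\geq1$. Let $L$ be a strongly
$N$-modular lattice of dimension $mD_N$ which is rationally equivalent to a sum
of copies of $C_N$. If $\min L=2m+2$, then exactly one of the following holds:
\vskip 5pt

(i) $L$ is even;
\vskip 5pt

(ii) $N=14$, $m=2$ and $L$ is isometric to the odd lattice $X$ of \S 7.
\vskip 5pt

\noindent The lattice $X$ does satisfy the hypotheses.
\end{Thm}

\begin{Cor}
Every odd lattice in $\mathcal{L}_m(N)$ which is not isometric to $X$ has
minimum at most $2m+1$.
\end{Cor}
\vskip 10pt

\noindent{\bf Comments:}
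For $N=1$ the theorem is Gaulter's. For $m=1$ the bound of the corollary is
attained by the odd Leech lattice and by its analogues $O^{(N)}$ in [RS, \S 2].
The hypothesis on the rational class is part of the definition of an extremal
lattice in [RS]. We used it through Theorem \ref{T:RS}, and we make no claim
about other rational classes.

\end{document}
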